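\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tb}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\RG}{R\underline{\Gamma}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
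\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fT}{\mathfrak T}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Proper morphisms with singular fibres]
{Relative Rigid Cohomology of Proper Morphisms with Singular Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the conclusion of
Berthelot's conjecture to hold for a proper morphism which need not be
smooth. For any proper morphism, coherence of relative rigid cohomology
at the convergent level implies overconvergence and base change, and the
conclusion can be tested on curves. For a flat family with a smooth fibre,
it holds for an isocrystal and its dual exactly when the fibres have
constant Betti numbers and satisfy Poincar\'e duality. No Frobenius
structure is required.
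\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a complete discrete valuation ring of mixed characteristic
$(0,p)$, with fraction field $K$ and perfect residue field $k$. Berthelot
conjectured in \cite{Be1} that the relative rigid cohomology of a proper
smooth morphism of $k$-varieties is an overconvergent isocrystal on the base.
Some families with singular fibres have this property too, and others do not.
In this paper we replace the smoothness hypothesis by conditions which are
necessary and sufficient.

We use the language of \cite{Sh}. Thus a pair $(T,\ol T)$ is an open
immersion of $k$-schemes, and a triple $\fT=(T,\ol T,\cT)$ consists of a pair
and a closed immersion of $\ol T$ into a $p$-adic formal $V$-scheme.
Fix a triple $(S,S,\cS)$, morphisms of pairs
$$ (X,\ol X)\overset{f}{\lra}(Y,\ol Y)\lra(S,S) $$
with $\ol X\to\ol Y$ proper and $f^{-1}(Y)=X$, and a locally free
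overconvergent isocrystal $\cE$ on $(X,\ol X)/\cS_K$. (Local freeness is
automatic if $\cS=\Spf V$.) From now on, a triple means a $(Y,\ol Y)$-triple
over $(S,S,\cS)$. We write
$$ R_\fT=R_\fT(\cE):=
Rf_{(X\times_YT,\,\ol X\times_{\ol Y}\ol T)/\cT,\,\rig *}\cE $$
for the relative rigid cohomology, and $R^q_\fT$ for its cohomology sheaves.

\begin{defn}
Let $\cS=\Spf V$. We say that $(f,\cE)$ has the Berthelot property if, for
each $q$, there is an overconvergent isocrystal $\cF^q$ on $(Y,\ol Y)/K$
whose realization on every triple $\fT$ is $R^q_\fT$, the transition maps
being the base change maps.
\end{defn}

This contains the conclusion of the strong form \cite[Conjecture 0.1]{Sh} of
Berthelot's conjecture.

Let us recall what is known when $X\to Y$ is smooth. The liftable case was
treated by Berthelot \cite{Be1} and Tsuzuki \cite{Ts1}. Shiho
\cite[Theorems 0.3, 0.4]{Sh} constructed $\cF^q$ when $Y$ is smooth or $\cE$
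has a Frobenius structure, and identified it with $R^q_\fT$ on a restricted
class of triples. Caro \cite{Ca} proved a version for arithmetic
$\mathcal D$-modules; see \cite{La1} for a comparison of the formulations.
Ertl and Vezzani \cite{EV} proved the conjecture for constant coefficients.
Qin \cite{Qi} proved it for arbitrary coefficients by means of the arithmetic
de Rham stack, and reports an independent proof by D'Addezio.

Less is known when $X\to Y$ is not smooth. Shiho obtained his version of the
conjecture after shrinking $Y$ \cite[Theorem 7.4]{Sh}. For coefficients of
Frobenius type, Lazda \cite{La2} has a theory of direct images of Le Stum's
constructible isocrystals \cite{LS}. It is built from de Rham cohomology with
compact supports, whereas our concern is the complex $R_\fT$ itself.

We prove three theorems. For a triple $\fT$, put
$\fT^\circ:=(T,T,\cT-(\ol T-T))$, so that $R_{\fT^\circ}$ involves no
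overconvergence condition. The first theorem holds for any $\cS$.

\begin{thm}\label{A}
Let $\fT$ be a triple such that $R^q_{\fT^\circ}$ is coherent for all $q$.
Then $R_\fT$ is a perfect complex, and $Lu^*R_\fT\to R_{\fT'}$ is an
isomorphism for every morphism of triples $u:\fT'\to\fT$.
\end{thm}

In the other two theorems $\cS=\Spf V$. By a curve we mean a smooth connected
affine curve $C$ over $k$. Given $C\to Y$, we choose a smooth formal lift
$\cC$ of $C$ and put $R_C:=R_{(C,C,\cC)}$.

\begin{thm}\label{B}
$(f,\cE)$ has the Berthelot property if and only if $R^q_C$ is coherent for
all $q$ and all curves $C\to Y$. In this case a Frobenius structure on $\cE$
induces one on each $\cF^q$.
\end{thm}

For flat families the question is decided by the fibres. For a closed point
$y\in Y$, let $K_y$ be the corresponding unramified extension of $K$, and put
$H^q(X_y,\cE):=H^q_\rig(X_y/K_y,\cE)$.

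\begin{thm}\label{C}
Assume that $X\to Y$ is flat with fibres of pure dimension $n$, and consider
the following conditions.
\begin{enumerate}
\item[(i)] The number $\sum_q\dim H^q(X_y,\cE)$ is constant on the closed
points of each connected component of $Y$.
\item[(ii)] For all $q$ and all closed points $y$, the pairing
$$H^q(X_y,\cE)\times H^{2n-q}(X_y,\cE^\vee)\lra K_y$$
given by cup product and the trace of $X_y$ is perfect.
\end{enumerate}
If {\rm(i)} and {\rm(ii)} hold, then $(f,\cE)$ and $(f,\cE^\vee)$ have the
Berthelot property. The converse is true if each connected component of $Y$
has a point whose fibre is smooth.
\end{thm}

We also obtain the following complements.

\smallskip\noindent
(a) The Berthelot property descends along proper surjective morphisms to $Y$.
It holds when $X\to Y$ is smooth, so that \cite[Conjecture 0.1]{Sh} for
$\cS=\Spf V$ is a special case of Theorem \ref{B} (Corollary \ref{smooth}).

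\smallskip\noindent
(b) Neither of the conditions (i), (ii) implies the other, and the reduced
fibres do not determine the Berthelot property when no fibre is smooth
(Examples \ref{ex1}, \ref{ex2}). So the criterion of Theorem \ref{C} cannot
be shortened to (i), and it does not extend to all proper morphisms.

\smallskip\noindent
We prove nothing about non-proper morphisms.

\smallskip
We now describe the proofs. Following \cite{Sh}, we approximate $R_\fT$ by the
cohomology of tubes of radius $\lambda<1$. In Section 1 we show that, near the
locus where a projective family is smooth, this cohomology is independent of
$\lambda$ and perfect. Here Kiehl's compactness argument takes the place of
the crystalline comparison of \cite{Sh}. In Section 2 we construct a
hypercovering, in the manner of \cite[\S6]{Sh}. In Section 3 we construct a
specialization map $\rho$ from $R_\fT$ to a perfect complex, defined near the
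tube $\Sigma$ of a dense open subset of $Y$. In general $\rho$ is not an
isomorphism on $\Sigma$, because restriction to $\Sigma$ does not commute with
the limit over $\lambda$. The main point is that local cohomology along
$\Sigma$ does commute with this limit. Consequently $\rho$ is an isomorphism
as soon as it is one outside $\Sigma$. In Section 4 we deduce Theorems \ref{A}
and \ref{B} by induction on $\dim Y$. The plan of combining generic
overconvergence with convergence is that of \cite[Theorem 7.6]{Sh}, where
isocrystals are glued by a theorem of Kedlaya. In Section 5 we prove Theorem
\ref{C}, by adapting the classical fact that a map of nonzero degree to a
Poincar\'e duality space is injective on cohomology.

\section*{Convention}

\noindent
(1) Schemes are separated of finite type over $k$, and formal schemes are
$p$-adic, separated and topologically of finite type over $V$. We fix a
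uniformizer $\pi$. All radii belong to $p^{\mathbb Q}$.

\noindent
(2) Rigid spaces are regarded as adic spaces, and their classical points are
called rigid points. The tube $\tb T$ of a locally closed subset $T$ of $\cT$
is the set of points of $\cT_K$ whose rank one generization specializes into
$T$. It carries the restriction $\cO$ of the structure sheaf. Closed subsets
have open tubes, open subsets have closed tubes, and $j^\dagger$ becomes
restriction to $\tb T$ (see \cite[\S1]{AL}). Thus $R_\fT$ is a complex of
$\cO$-modules on $\tb T$.

\noindent
(3) A triple is \emph{small} if $\cT$ is affine and $\ol T\to\cT$ is a
homeomorphism. For any triple, the closed tubes of $\ol T$ in affine open
subsets of $\cT$ give an open covering of $\tb T$ by tubes of small triples.
The formation of $R_\fT$ commutes with restriction to them.

\noindent
(4) We fix $q_0$ such that $R^q_\fT(\cE)=0$ for all $q>q_0$, all $\fT$ and all
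$\cE$. It exists by \cite[6.4.1]{Ts2}; see the first paragraph of the proof of
\cite[Theorem 7.4]{Sh}.

\noindent
(5) A coherent module with connection on a smooth rigid space over $K$ is
locally free. We often apply this to kernels and cokernels of horizontal maps.

\section{De Rham cohomology of tubes of radius $\lambda$}

In this section we prove the finiteness statement on which the paper rests.

Let $\cT=\Spf A$, let $J\ni\pi$ be an ideal of definition, put
$\ol T=\Spec A/J$ and let $g\in A$. We call a $\ol T$-scheme \emph{good} if it
is a finite disjoint union of schemes each of which, over $\{g\ne0\}$, is
empty or smooth of constant relative dimension. Let $\cP$ be a finite product
of projective spaces over $\cT$. Let $\ol Q\subset\cP\times_\cT\ol T$ be a good
closed subscheme, put $Q=\ol Q\cap\{g\neq0\}$, and let $\cE$ be a locally free
overconvergent isocrystal on $(Q,\ol Q)/\cT_K$.

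Choose $\lambda_0<1$ such that $|a|\le\lambda_0$ on $\cT_K$ for all $a\in J$.
For radii in $(\lambda_0,1)$, let $N[\mu]\subset\cP_K$ be the closed tube of
$\ol Q$ of radius $\mu$, and put
$$N(\lambda):=\bigcup_{\mu<\lambda}N[\mu],\qquad
W_\nu:=\{|g|\ge\nu\}\subset\cT_K.$$
For fixed $\mu$ and $\nu$ close to $1$, the isocrystal $\cE$ gives a vector
bundle $E$ with integrable relative connection on the part of $N[\mu]$ over
$W_\nu$. For an affinoid algebra $B$ over $\cO(W_\nu)$, let $D_B[\mu]$ and
$D_B(\lambda)$ be the de Rham cohomology complexes of $E$, relative to $B$, on
the base changes $N[\mu]_B$ and $N(\lambda)_B$.

\begin{prop}\label{tube}
Let $\lambda_0<\lambda<\lambda'<1$. If $\nu$ is close enough to $1$, the
following hold for every affinoid algebra $B$ over $\cO(W_\nu)$.
\begin{enumerate}
\item $D_B(\lambda')\to D_B(\lambda'')$ is a quasi-isomorphism for
$\lambda\le\lambda''\le\lambda'$.
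\item $D_B(\lambda)$ is perfect, and
$D_B(\lambda)\otimes^L_BB'=D_{B'}(\lambda)$ for every affinoid $B$-algebra
$B'$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Q$ is empty or smooth of constant relative dimension.
Lift multihomogeneous equations of $\ol Q$ to $A$. On a standard chart with
coordinates $x=(x_1,\dots,x_m)$ they give $\phi_1,\dots,\phi_r\in A[x]$. In the
unit polydisc of the chart, $N[\mu]$ is defined by
$\|\phi\|:=\max_j|\phi_j|\le\mu$. If $Q$ is empty, a power of $g$ lies in
$(J,\phi)$, and $N[\lambda']_B$ is empty for $\nu$ close to $1$. So let $Q$ be
smooth of codimension $c$.

(1) For a set $\alpha$ of $c$ equations and a set $\beta$ of $c$ variables, let
$\delta_{\alpha\beta}$ be the corresponding Jacobian minor. For $i\in\alpha$,
let $\delta^{ij}_{\alpha\beta}$ be obtained from it by putting $\phi_j$ in
place of $\phi_i$. The conormal module of $Q$ is locally a direct summand of
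rank $c$ of the free module on the $dx_i$. By Cramer's rule, there is
therefore an integer $e$, which we take the same for all charts, with
\begin{gather}
g^e\in(\delta_{\alpha\beta})_{\alpha,\beta}+(\phi)+(J),\label{r1}\\
g^e\Big(\delta_{\alpha\beta}\phi_j-\sum_{i\in\alpha}
\delta^{ij}_{\alpha\beta}\phi_i\Big)\in(\phi)^2+(J).\label{r2}
\end{gather}
Take $\nu$ so close to $1$ that $\theta:=\nu^e$ satisfies $\lambda'<\theta^3$
and $\lambda_0<\theta^2\lambda$. We also require that, over $W_\nu$, the
Taylor isomorphism of $E$ be defined and horizontal on the closed tube of
radius $\lambda'^{2/3}$ of $\ol Q$ in $\cP\times_\cT\cP$.

In the unit polydisc over $B$ of a chart, let $\Omega_{\alpha\beta}$ be the
affinoid on which $|\delta_{\alpha\beta}|\ge\theta$ and
$|\delta_{\alpha\beta}|\geq|\delta_{\alpha'\beta'}|$ for all $\alpha',\beta'$.
By \eqref{r1} these affinoids, for all charts, cover $N[\lambda']_B$. On
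$\Omega_{\alpha\beta}$, relation \eqref{r2} gives
$\|\phi\|\le\max(\|\phi_\alpha\|,\theta^{-2}\|\phi\|^2,\theta^{-2}\lambda_0)$,
where $\phi_\alpha=(\phi_i)_{i\in\alpha}$. Hence
\begin{equation}\label{r3}
\|\phi\|<\theta^2\ \Longrightarrow\
\|\phi\|\le\max(\|\phi_\alpha\|,\theta^{-2}\lambda_0).
\end{equation}

Let $\Omega$ be a finite intersection of these affinoids, one of which is
$\Omega_{\alpha\beta}$. A displacement of size $<\theta$ preserves $\Omega$,
since the minors have coefficients in $A$ and changes of charts preserve
distances $<1$. Let $x$ be a point of $\Omega\cap N[\lambda']_B$ and let $v$ be
a point of the closed $c$-dimensional polydisc $\mathbb B$ of radius
$\lambda'$, both with values in an affinoid algebra. Consider the equation
$\phi_\alpha(x+h)=v$, where $h$ involves only the variables in $\beta$. The
inverse Jacobian matrix has entries of size $\le\theta^{-1}$. So Newton's
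iteration is a contraction of ratio $\le\lambda'/\theta^2<1$ on
$\|h\|\le\lambda'/\theta$, and there is a unique solution
$x\langle v\rangle=x+h$ in this range. It lies in $\Omega$, and
$\|\phi(x\langle v\rangle)\|\le\lambda'/\theta<\theta^2$. By \eqref{r3} it lies
in $N[\lambda']_B$.

Put $M:=\Omega\cap N[\lambda']_B\cap\{\phi_\alpha=0\}$, which is smooth over
$B$. By uniqueness, $x\mapsto(x\langle0\rangle,\phi_\alpha(x))$ is an
isomorphism
$$\Omega\cap N[\lambda']_B\overset{\sim}{\lra}M\times\mathbb B,$$
with inverse $(x,v)\mapsto x\langle v\rangle$. By \eqref{r3} it identifies
$\Omega\cap N(\lambda'')_B$ with the product of $M$ and the open polydisc of
radius $\lambda''$. Since $\lambda'/\theta<\lambda'^{2/3}$, the Taylor
isomorphism at $(x,x\langle0\rangle)$ identifies $E$ horizontally with the
pull-back of $E|_M$. By the Poincar\'e lemma for open polydiscs, the de Rham
cohomology of $\Omega\cap N(\lambda'')_B$ is that of $M$, for every
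$\lambda''\in[\lambda,\lambda']$. The \v Cech spectral sequence now gives (1).

(2) Take $\lambda=\mu_1<\mu_2<\mu_3<\lambda'$. For $i=1,2$, cover $N[\mu_i]_B$
by the affinoids $\{\|x\|\le1,\ \|\phi\|\le\mu_i\}$, one in each chart. Cover
$N[\mu_3]_B$ by the affinoids $\{\|x\|\le p,\ \|\phi\|\le\mu_3\}$, which are
contained in it by homogeneity. The \v Cech--de Rham complexes
$C_3\to C_2\to C_1$ of these coverings represent the $D_B[\mu_i]$. They are
bounded complexes of flat Banach $B$-modules.

The map $H^q(C_2)\to H^q(C_1)$ factors through $H^q(D_B(\mu_2))$. So by (1),
$H^q(C_3)$ and $H^q(C_2)$ have the same image $H$ in $H^q(C_1)$, and
$H\cong H^q(D_B(\lambda))$. Let $Z_i\subset C_i^q$ be the module of cocycles,
and put
$$L:=\{(z,w)\in Z_2\oplus C_1^{q-1}\ |\ z=dw\text{ in }C_1^q\}.$$
The sum map $Z_3\oplus L\to Z_2$ is then surjective, and $H$ is the cokernel
of $L\to Z_2$.

We use Kiehl's theorem (\cite[\S1]{Ki}, \cite[\S6.4]{Bo}): if $a,b$ are
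continuous maps of Banach $B$-modules, $a$ is surjective, and $b$ becomes
strictly completely continuous when preceded by a suitable surjection and
followed by a closed embedding, then $a-b$ has finitely generated cokernel.
The affinoids defining $C_2$ are relatively compact over $B$ in those defining
$C_3$. So, as in the proof of the proper mapping theorem, the restriction
$Z_3\to Z_2\subset C_2^q$ satisfies the hypothesis on $b$. Hence $H$ is
finitely generated.

By (1), $D_B(\lambda)$ is a retract of $C_1$ in the derived category. It
therefore has finite Tor-dimension, and so it is perfect. If $B'$ is finite
over $B$, the formation of $C_1$ commutes with $\otimes^L_BB'$, and the base
change map for $D_B(\lambda)$ is a retract of this isomorphism. For general
$B'$, the base change map is a map of perfect complexes which is an isomorphism
at each maximal ideal of $B'$, by the finite case. So it is an isomorphism.
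\end{proof}

\section{A hypercovering by projective schemes}

In this section we reduce the computation of $R_\fT$ to tubes of the kind just
studied. We modify the base only by a universal homeomorphism.

\begin{lem}\label{hyper}
Let $\ol Y=\Spec\Lambda$ and $l\in\mathbb N$. There exist
\begin{itemize}
\item $g\in\Lambda$ such that $U:=\{g\ne0\}$ is contained and dense in $Y$,
\item a ring $\Lambda'=\Lambda[z_1,\dots,z_s]/(z_i^{p^m}-a_i)_i$ with
$a_i\in\Lambda$,
\item a proper hypercovering $\ol X_\bullet\to\ol X$, and a closed immersion
$\ol X_\bullet\hookrightarrow P_\bullet\times\ol Y$, where $P_\bullet$ is a
simplicial $V$-scheme whose terms are finite products of projective spaces,
\end{itemize}
such that $\ol X_{\le l}$ is a truncated simplicial scheme over
$\ol Y':=\Spec\Lambda'_{\mathrm{red}}$ whose terms are good over $\ol Y'$ with
respect to $g$.
\end{lem}

\begin{proof}
We first show that any proper $\ol Y'$-scheme $Q$ receives a surjection from a
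good projective one, after adjoining more roots to $\Lambda'$ and shrinking
$U$. By Chow's lemma we may assume $Q$ projective. Over the perfect closure of
each generic point of $\ol Y$, each irreducible component of the fibre of $Q$
has a smooth projective alteration \cite[4.1, 4.2]{dJ}. After enlarging
$\Lambda'$, these alterations are defined over the generic points of $\ol Y'$.
Take their closures in products of $Q$ with projective spaces. After shrinking
$U$, the closures are smooth over $U\times_{\ol Y}\ol Y'$ and cover $Q$ over
$U$. It remains to add $Q\cap\{g=0\}$ as a further disjoint component.

Goodness persists when $\Lambda'$ is enlarged or $U$ is shrunk. So the
inductive construction of \cite[5.1]{SD} gives a split $l$-truncated proper
hypercovering $\ol X_{\le l}$ of $\ol X\times_{\ol Y}\ol Y'$ with good
projective terms. Since $\ol Y'\to\ol Y$ is finite and bijective on geometric
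points, it is also a truncated proper hypercovering of $\ol X$. Let
$\ol X_\bullet$ be its coskeleton over $\ol X$. Embed $\ol X_l$ in some
$\PP^a_{\ol Y}$ and put $P_n:=\prod_{[l]\to[n]}\PP^a$. The natural map
$\ol X_n\to P_n\times\ol Y$ is a proper monomorphism, hence a closed immersion.
\end{proof}

Put $X_\bullet:=\ol X_\bullet\times_{\ol Y}Y$. For a triple $\fT$, let $h$ be
the projection to $\tb T$ from the tube of $X_\bullet\times_YT$ in
$P_\bullet\times\cT$. Tsuzuki's theorem on proper cohomological descent
(\cite{Ts2}; see also \cite[\S10]{CT}) gives, functorially in $\fT$,
\begin{equation}\label{desc}
R_\fT=Rh_*(\cE\otimes\Omega^*_{P_\bullet}).
\end{equation}

\section{Relative rigid cohomology (I): the specialization map}

In this section $\ol Y$ is affine. We fix the data of Lemma \ref{hyper} for
$l=q_0+2$. For a triple $\fT$ we put $\Sigma_\fT:=\tb{T\times_YU}$, which is a
closed subset of $\tb T$.

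\begin{prop}\label{key}
Let $\fT$ be a small triple, and lift $g$ to $\cT$. There exist $\nu<1$, a
perfect complex $F$ on $W_\nu\subset\cT_K$ and, for every $u:\fT'\to\fT$, a map
$$\rho_{\fT'}:R_{\fT'}\lra Lu^*F\quad\text{on }u^{-1}(W_\nu)\subset\tb{T'},$$
compatible with base change maps, with the following property. The cone
$G_{\fT'}$ of $\rho_{\fT'}$ lies in degrees $\le q_0$, and
$\RG_{\Sigma_{\fT'}}G_{\fT'}$ lies in degrees $>q_0$.
\end{prop}

\begin{proof}
Enlarging $T$, we may assume that $T=\ol T\times_{\ol Y}Y$. Write $\cT=\Spf A$.

\smallskip\noindent
\emph{Step 1: the tubes.} Lift the $a_i$ to $A$ and put
$A_1:=A[z]/(z_i^{p^m}-a_i)_i$, which is finite free over $A$. The reduced
special fibre $\ol T_1$ of $\cT_1:=\Spf A_1$ maps to $\ol Y'$. For $n\le l$, the
scheme $\ol X_n\times_{\ol Y'}\ol T_1$ is a good closed subscheme of
$P_n\times\ol T_1$, and as a set it is the inverse image of
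$\ol X_n\times_{\ol Y}\ol T$. Let $N_{1,n}[\mu]$ be its closed tubes.

The elements $z_i\otimes1-1\otimes z_i$ of $A_1\otimes_AA_1$ are nilpotent
modulo $p$. So we may choose $\lambda_0$ to bound their absolute values. For
$\mu>\lambda_0$, the two inverse images of $N_{1,n}[\mu]$ over
$\cT_1\times_\cT\cT_1$ then coincide. As finite flat maps are open,
$N_{1,n}[\mu]$ is the inverse image of a quasi-compact open subset $N_n[\mu]$ of
$(P_n\times\cT)_K$. These subsets are respected by the simplicial maps and
exhaust the tube of $\ol X_n\times_{\ol Y}\ol T$. Put
$N_n(\lambda):=\bigcup_{\mu<\lambda}N_n[\mu]$. Passing from $N_n$ to $N_{1,n}$
tensors the complexes $D_B(\lambda)$ with $A_1$ over $A$. By faithful flatness,
Proposition \ref{tube} holds for the $N_n(\lambda)$.

\smallskip\noindent
\emph{Step 2: the limit.} Let $u:\fT'\to\fT$ and $\Sigma:=\Sigma_{\fT'}$. Let
$\wt R$ be the quotient of the complex \eqref{desc} for $\fT'$ in which only
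the simplicial degrees $n\le l$ are kept. The cone of $R_{\fT'}\to\wt R$ lies
in degrees $\ge l$.

For each $\mu$, the realization of $\cE$ is defined on the part of $N_n[\mu]$
over some open neighbourhood of $\tb T$. Pull back its de Rham complex along
$\tb{\ol T'}\to\cT_K$, take the total direct image for $n\le l$, and restrict
to $\tb{T'}$. Call the result $\wt R[\mu]$, and define $\wt R(\lambda)$
likewise. The map $N_n[\mu]\to\cT_K$ is quasi-compact and quasi-separated, and
$\tb{T'}$ is stable under generization. So in forming $\wt R[\mu]$ we may
restrict before taking the direct image. Since the $N_n[\mu]$ exhaust the tube
and the two systems are interlaced, we get
$$\wt R=R\varprojlim_\mu\wt R[\mu]=R\varprojlim_\lambda\wt R(\lambda).$$

By Proposition \ref{tube}(1), each map $\wt R(\lambda')\to\wt R(\lambda)$ is an
isomorphism on an open neighbourhood of $\Sigma$, which depends on $\lambda$
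and $\lambda'$. So it becomes an isomorphism under $\RG_\Sigma$. This functor
commutes with $R\varprojlim$. Fixing one $\lambda$, we obtain
\begin{equation}\label{loc}
\RG_\Sigma\wt R\overset{\sim}{\lra}\RG_\Sigma\wt R(\lambda).
\end{equation}
By Proposition \ref{tube}(2), there are $\nu$ and a bounded complex $\wt F$ of
vector bundles on $W_\nu$, both independent of $\fT'$, such that
$\wt R(\lambda)=Lu^*\wt F$ on $u^{-1}(W_\nu)$.

\smallskip\noindent
\emph{Step 3: truncation.} A rigid point $x\in W_\nu$ with $|g(x)|=1$ defines a
triple $\fT'$ with $\Sigma_{\fT'}=\tb{T'}=\{x\}$. By \eqref{loc}, the group
$H^{q_0+1}(\wt F\otimes\kappa(x))$ is a quotient of $R^{q_0+1}_{\fT'}=0$. The
locus where this group is nonzero is Zariski closed in $W_\nu$. By the maximum
principle for $g$, it is empty after increasing $\nu$.

Now $\wt F$ is exact in degree $q_0+1$ on every fibre, so the two adjacent
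differentials have locally constant rank. Hence $F:=\tau_{\le q_0}\wt F$ is
perfect, $Lu^*F=\tau_{\le q_0}Lu^*\wt F$, and the cone of
$Lu^*F\to Lu^*\wt F$ lies in degrees $\ge l$. As $R_{\fT'}$ lies in degrees
$\le q_0$, the map $R_{\fT'}\to\wt R\to Lu^*\wt F$ factors uniquely through a
map $\rho_{\fT'}$ to $Lu^*F$. Its cone lies in degrees $\le q_0$. Finally
$\RG_\Sigma$ preserves lower bounds on degrees, so \eqref{loc} shows that
$\RG_\Sigma G_{\fT'}$ lies in degrees $\ge l$.
\end{proof}

\begin{cor}\label{cor}
With the above notation, the following hold.
\begin{enumerate}
\item Let $\Omega\subset u^{-1}(W_\nu)$ be open. If $\rho_{\fT'}$ is an
isomorphism on $\Omega-\Sigma_{\fT'}$, it is an isomorphism on $\Omega$. In
particular it is an isomorphism on the tube of each closed point of
$T'\times_YU$.
\item Assume that $T'=\ol T'$, that $\tb{T'}$ is quasi-compact and that all
$R^q_{\fT'}$ are coherent. Then $\rho_{\fT'}$ is an isomorphism on
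$u^{-1}(W_{\nu'})$ for some $\nu'<1$.
\item If $Y=\ol Y$ is a point, then $R_\fT$ is perfect and commutes with base
change, for all triples.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $G_{\fT'}=\RG_{\Sigma_{\fT'}}G_{\fT'}$ on $\Omega$, and the two
sides lie in disjoint ranges of degrees. In (2), $G_{\fT'}$ has coherent
cohomology, so its support is a quasi-compact analytic subset. By (1) we have
$|g|<1$ at all rigid points of the support, and the maximum principle applies.
In (3) we have $U=Y$, so every $\rho_{\fT'}$ is an isomorphism by (1).
\end{proof}

\begin{rem}\label{horiz}
Let $\cS=\Spf V$ and let $\cT_K$ be smooth. Vector fields on $\cT_K$ act on the
relative de Rham complexes on $(P_\bullet\times\cT)_K$. So $R^q_\fT$ and
$\cH^q(F)$ carry Gauss--Manin connections. The maps
$\rho^q:R^q_\fT\to\cH^q(F)$ are induced by restriction to open subsets, hence
are horizontal. For the same reason they respect cup products in total degree
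$\le q_0$, if we use the same $\lambda$ and $\nu$ for the finitely many
isocrystals involved.
\end{rem}

\section{Relative rigid cohomology (II): arbitrary proper morphisms}

In this section we prove Theorems \ref{A} and \ref{B}.

\begin{proof}[Proof of Theorem \ref{A}]
We use induction on $\dim Y$, the empty case being trivial. The assertion is
local on $\tb T$, so we may assume that $\ol Y$ is affine and $\fT$ is small.
Take $g,U,F,\rho$ as in Section 3. Put $\ol Z:=\{g=0\}\subset\ol Y$ and
$Z:=Y-U$, so that $\dim Z<\dim Y$. The open subset $O:=\tb T-\Sigma_\fT$ is the
tube of the triple $(T\times_YZ,\ol T\times_{\ol Y}\ol Z,\cT)$. By induction,
$R_\fT$ is perfect on $O$, and $Lu^*R_\fT\to R_{\fT'}$ is an isomorphism on
$u^{-1}(O)$.

The tube of $\fT^\circ$ is a quasi-compact open subset of $\tb T$ which contains
all its rank one points. By Corollary \ref{cor}(2), after increasing $\nu$, the
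complex $G_\fT$ vanishes at all rank one points of $W_\nu\cap\tb T$. On
$W_\nu\cap O$ it is perfect. By Nakayama's lemma, a perfect complex vanishes at
a point if it vanishes at a generization of that point. So $\rho_\fT$ is an
isomorphism on $W_\nu\cap O$.

It follows that $\rho_{\fT'}$ is an isomorphism on $u^{-1}(W_\nu\cap O)$ for
every $u$. By Corollary \ref{cor}(1) it is an isomorphism on $u^{-1}(W_\nu)$.
This proves the theorem over $W_\nu$. Since $W_\nu$ and $O$ cover $\tb T$, the
proof is complete.
\end{proof}

\emph{In the rest of the paper $\cS=\Spf V$.} A \emph{refinement} of a curve
$C$ at a closed point $c$ is a dominant morphism of curves $C'\to C$ together
with a point $c'$ over $c$. Such a morphism lifts to $\cC'\to\cC$.

\begin{prop}\label{curve}
Assume that every curve $C\to Y$ has, at each closed point, a refinement $C'$
for which all $R^q_{C'}$ are coherent. Then $(f,\cE)$ has the Berthelot
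property.
\end{prop}

\begin{proof}
We first prove, by induction on $\dim Y$, that $R_\fT$ is perfect and commutes
with base change for all triples. By Theorem \ref{A} it suffices to prove
coherence when $T=\ol T$. This is a local question, so we may assume that
$Y=\ol Y$ is closed in a formal affine space $\cY$. Every small triple with
$T=\ol T$ then maps to $(Y,Y,\cY)$. By Theorem \ref{A} again, it suffices to
prove that $R_{(Y,Y,\cY)}$ has coherent cohomology on each closed tube
$[Y]_\eta\subset\cY_K$. For this we may assume that $Y$ is reduced.

Take $g$ as in Section 3, lift it to $\cY$, and put $Z:=\{g=0\}\subset Y$. By
\cite[4.1]{dJ} there is a projective surjection $Y_1\to Y$ such that $Y_1$ is
smooth and the zero set of $g$ on $Y_1$ is a strict normal crossing divisor.
Embed $Y_1$ in a projective space $\cY_1$ over $\cY$. By a lemma of Ogus
\cite[Lemma 7.1]{Sh}, for $\eta_1<1$ large enough, every rigid point of
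$[Y]_\eta$ lifts to the closed tube $[Y_1]_{\eta_1}\subset\cY_{1,K}$. We take
$\eta_1>\max(\eta,|\pi|)$.

Apply Proposition \ref{key} to a small triple $\fT$ with $T=\ol T$ and
$\cT_K=[Y]_{\eta_1}$, taking $\nu>\eta_1$. By induction, $R_\fT$ is perfect and
commutes with base change over $\tb Z$. By Remark \ref{horiz}, the support
$\mathcal B$ of $G_\fT$ in $W_\nu\cap\tb Z$ is open and closed there. Let
$e\ge1$ bound the multiplicity of $g$ at all points of $Y_1$, and put
$\mu:=\nu^{1/e}$.

\smallskip\noindent
\textbf{Claim.} No rigid point $x\in[Y]_\eta$ with $\mu\le|g(x)|<1$ lies in
$\mathcal B$.

\smallskip
Lift $x$ to $x_1\in[Y_1]_{\eta_1}$, and let $w\in Y_1$ be the specialization of
$x_1$. Choose regular parameters $\pi,s_1,\dots,s_r,t_1,\dots,t_d$ of $\cY_1$
at $w$ such that $Y_1$ is defined by $(\pi,s)$ and
$$g\equiv\text{unit}\cdot t_1^{m_1}\cdots t_a^{m_a}\mod(\pi,s),\qquad
m_i>0,\quad\textstyle\sum m_i\le e.$$
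The tube $\tb w$ is an open unit polydisc with coordinates $s,t$ over a finite
extension of $K$. Consider its connected subset
$$\Pi:=\{|s_j|\le\eta_1\ (j\le r),\ \ |t_i|\ge\mu\ (i\le a)\}.$$
Since $\eta_1<\nu=\mu^e$, the congruence shows that $x_1\in\Pi$ and that $\Pi$
maps into $W_\nu\cap\tb Z$. It therefore suffices to find one point of $\Pi$
whose image is not in $\mathcal B$.

Near $w$, the equations $s=0$, $t_1=\dots=t_d$ define a smooth formal lift
$\cC$ of a curve $C\subset Y_1$ through $w$. The map $\cC\to\cY$ factors
through $\cT$. Take a refinement $(C',c')$ of $C$ at $w$ as in the hypothesis,
and let $u:(C',C',\cC')\to\fT$ be the resulting morphism. The function $t_1$
is nonzero on $C'$, so $|t_1|$ takes values arbitrarily close to $1$ on the disc
$\tb{c'}$. Hence there are rigid points $x'\in\tb{c'}$ which map into $\Pi$ and
have $|g(x')|$ arbitrarily close to $1$. By Corollary \ref{cor}(2), the cone of
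the specialization map for $C'$ vanishes at such a point $x'$. Over $\tb Z$
this cone is $Lu^*G_\fT$. So $u(x')\notin\mathcal B$, and the claim follows.

\smallskip
By the claim, $\rho_\fT$ is an isomorphism on $[Y]_\eta\cap W_\mu\cap\tb Z$. By
Corollary \ref{cor}(1) it is an isomorphism on $[Y]_\eta\cap W_\mu$. Thus
$R_\fT$ is perfect on $[Y]_\eta$, and the induction is complete.

It remains to pass to cohomology sheaves. The sheaves $R^q_{(Y,Y,\cY)}$ have
connections, so they are locally free. By base change, so are the
$R^q_{\fT^\circ}$ for every triple $\fT$. Near a point of $\tb T$, the complex
$R_\fT$ comes from a perfect complex on an affinoid. The locus where its
cohomology is not locally free is Zariski closed, hence stable under
generization. So $R^q_\fT$ is locally free, and therefore
$u^*R^q_\fT=R^q_{\fT'}$ for all $u$. Such a system of modules on all triples is
an overconvergent isocrystal.
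\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is clearly necessary, and it is sufficient by Proposition
\ref{curve}. A Frobenius structure on $\cE$ gives by functoriality a morphism
from the Frobenius pull-back of $\cF^q$ to $\cF^q$. Its bijectivity can be
checked at the closed points $y\in Y$, where it is the Frobenius map of
$H^q(X_y,\cE)$. By \cite[4.1]{dJ} and proper descent, we may replace $X_y$ by a
smooth projective variety. The assertion is then \cite[Theorem 7.9]{Sh} over a
point.
\end{proof}

\begin{cor}\label{smooth}
$(f,\cE)$ has the Berthelot property in each of the following cases.
\begin{enumerate}
\item Its base change to $(Y',Y')$ has it, for some proper surjection $Y'\to Y$.
\item $X\to Y$ is smooth.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), every curve over $Y$ has a finite covering which lifts to $Y'$, so
Proposition \ref{curve} applies. In case (2), the $R^q_C$ are coherent by
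\cite[Theorem 5.1]{Sh} with trivial log structures.
\end{proof}

\section{Relative rigid cohomology (III): flat families}

In this section we prove Theorem \ref{C} and give examples.

We recall the following facts from \cite{Be2} and \cite{Pe}. Let $Q$ be proper
of pure dimension $n$ over a finite extension of $k$, with irreducible
components $Q_j$ of multiplicities $m_j$. Then
$H^{2n}(Q)=\bigoplus H^{2n}(Q_j)$, and the trace of $Q$ is
$\Tr_Q=\sum m_j\Tr_{Q_j}$. The map $\Tr_{Q_j}$ is bijective if $Q_j$ is
geometrically irreducible. Traces are compatible with extension of the base
field and with birational pull-back. For a line bundle $L$, the number
$\Tr_Q(c_1(L)^n)$ is the intersection number $(L^n\cdot Q)$.

We first record duality for smooth fibres without Frobenius structure (see also
\cite{Qi}). The proof is the usual argument with the diagonal.

\begin{lem}\label{PD}
If $Q$ is smooth, the pairing of $H^q(Q,\cE)$ with $H^{2n-q}(Q,\cE^\vee)$ is
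perfect for every convergent isocrystal $\cE$ on $Q$.
\end{lem}

\begin{proof}
By Corollary \ref{cor}(3) these groups have finite dimension. The same result
shows that, for any isocrystal $\cE'$ on $Q$, the relative cohomology of
$p_2^*\cE'$ for $p_1:Q\times Q\to Q$ is $H^*(Q,\cE')\otimes\cO$ on every triple.
Using a \v Cech covering of the first factor, and filtering by the degree of
forms along it, we get the K\"unneth formula for $\cE\boxtimes\cE'$.

Let $\delta\in H^{2n}_\Delta(Q\times Q)$ be the class of the diagonal. Duality
for constant coefficients \cite{Be2} gives $(1\otimes\Tr_Q)(\delta)=1$.
Cohomology with supports in $\Delta$ is computed by the de Rham complex on
$\tb\Delta$ extended by zero. So, for an isocrystal $\cG$ on $Q\times Q$,
multiplication by $\delta$ defines
$$\Delta_*:H^q(Q,\Delta^*\cG)\lra H^{q+2n}(Q\times Q,\cG),\qquad
\Delta_*(a)\cup b=\Delta_*(a\cup\Delta^*b).$$
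For $\cG=\cE\boxtimes\cE^\vee$, write
$\Delta_*(\mathrm{id})=\sum e_i\otimes e_i'$. Let $a\in H^q(Q,\cE)$.
Multiplying by $p_2^*a$ and contracting gives
$\sum e_i\otimes(e'_i\cup a)=\Delta_*(a)=\delta\cup p_1^*a$. Applying
$1\otimes\Tr_Q$, we find $a=\sum\Tr_Q(e_i'\cup a)e_i$. So the pairing is
nondegenerate in $a$. The same holds with $\cE$ and $\cE^\vee$ exchanged.
\end{proof}

Let $X\to C$ be a proper morphism to a curve, and let $t\in C$ be a closed
point. By Corollary \ref{cor}(3) and Convention (5), $R^q_C(\cE)$ is a vector
bundle on the disc $\tb t$. Its fibre at a rigid point $x$ is
$H^q(X_t,\cE)\otimes_{K_t}\kappa(x)$. The next lemma says that the traces of
the fibres fit together, although $R^{2n}_C(\cO)$ need not be coherent.

\begin{lem}\label{trace}
Let $X\to C$ be proper and flat with fibres of pure dimension $n$, and let
$c\in C$ be a closed point. After a refinement of $C$ at $c$, there is a
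horizontal linear map $\Tr:R^{2n}_C(\cO)\to\cO_{\cC_K}$ which induces
$\Tr_{X_t}$ at every rigid point of every disc $\tb t$.
\end{lem}

\begin{proof}
The conditions imposed below persist under further refinement. We may assume
that the reduced irreducible components $X_j$ of $X$ have geometrically
integral generic fibres. If $m_j$ are their multiplicities, then
$[X_t]=\sum m_j[X_{j,t}]$ for all $t$ \cite[1.7.2]{Fu}. So traces for the $X_j$
give one for $X$, and we may assume that $X$ is integral with geometrically
integral generic fibre. If $n=0$ then $X=C$, so let $n\geq1$. We may assume
that the fibres $X_t$ for $t\ne c$, and the components $Q_1,\dots,Q_r$ of
$X_c$, are geometrically irreducible.

Choose a closed point of $Q_i$ lying on no other component, and lift to $X$ a
system of parameters of $X_c$ at this point. After an \'etale refinement, these
$n$ functions locally define a closed subscheme $\Theta_i\subset X$ which is
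finite and surjective over $C$ and meets no $Q_j$ with $j\ne i$. After
shrinking $C$, the $\Theta_i$ are disjoint. Let $\wt X$ be the blow-up of their
union. It is integral and flat over $C$, and the fibres of $\wt X\to X$ have
dimension $<n$. So each $\wt X_t\to X_t$ is birational, and it suffices to
construct $\Tr$ for $\wt X$.

Let $D_i$ be the exceptional divisor over $\Theta_i$, and put $L_i=\cO(-D_i)$.
By flatness, $d_i:=(L_i^n\cdot\wt X_t)$ is independent of $t$. It is nonzero,
because $L_i$ is ample on the generic fibre of $D_i$. The class
$c_1(L_i)^n/d_i$ defines a horizontal global section $\gamma_i$ of the sheaf
$R^{2n}_C(\cO)$ of $\wt X$, and it has trace $1$ on every fibre. On $\wt X_c$,
the bundle $L_i$ is trivial on all components but the $i$-th. Hence the
$\gamma_i$ form a basis on $\tb c$. On any other disc $\tb t$ they coincide and
form a basis. So on each disc there is a unique linear map $\Tr$ with
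$\Tr(\gamma_i)=1$ for all $i$. It is horizontal and induces $\Tr_{\wt X_t}$.

Now apply Proposition \ref{key} to $\wt X$ and $(C,C,\cC)$. For $\nu$ close to
$1$, the space $W_\nu$ is connected. By Corollary \ref{cor}(1),
$\cH^{2n}(F)$ is a line bundle, and the horizontal sections
$\rho^{2n}(\gamma_i)$ take the same nonzero value at some point. So they
coincide and form a basis. Define $\Tr$ on $W_\nu$ by
$\rho^{2n}(\gamma)=\Tr(\gamma)\rho^{2n}(\gamma_1)$. This agrees with the
previous maps on overlaps, and $W_\nu$ and the discs cover $\cC_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (i) and (ii). Together they are symmetric in $\cE$ and $\cE^\vee$, and
they are stable under base change. By Proposition \ref{curve} and Lemma
\ref{trace}, it suffices to prove that the $R^q_C(\cE)$ are coherent when
$Y=\ol Y=C$ is a curve on which $\Tr$ exists.

We may assume $q_0\ge2n$. Apply Proposition \ref{key} to $(C,C,\cC)$ and the
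isocrystals $\cE,\cE^\vee,\cO$. Take $\nu$ so close to $1$ that $W:=W_\nu$ is
connected and $W-\Sigma$ is a disjoint union of half-open annuli
$A_t=W\cap\tb t$, one for each $t\in C-U$. Fix such a $t$.

\smallskip\noindent
\textbf{Claim.} On $A_t$, the map $\Tr$ vanishes on the kernel of $\rho^{2n}$
for the isocrystal $\cO$.

\smallskip
Let $G$ be the cone of $\rho$ for $\cO$. Since $A_t$ is quasi-Stein, the kernel
is generated by global sections, and each such section $\gamma$ comes from
$H^{2n-1}(A_t,G)$. By Proposition \ref{key} we have $H^{2n}_\Sigma(W,G)=0$, so
$$H^{2n-1}(W,G)\lra H^{2n-1}(W-\Sigma,G)$$
is surjective. Thus $\gamma$ extends to a section $\wt\gamma$ of $R^{2n}_C(\cO)$
on $W$ which comes from $G$. By Corollary \ref{cor}(1), $G$ vanishes on $\tb y$
for closed points $y\in U$. The function $\Tr(\wt\gamma)$ therefore vanishes on
these discs, hence on the smooth connected space $W$. This proves the claim.

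\smallskip
Let $a$ be a local section of $R^q_C(\cE)$ on $A_t$ with $\rho^q(a)=0$. For
every local section $b$ of $R^{2n-q}_C(\cE^\vee)$ we have
$\rho^{2n}(a\cup b)=0$, and so $\Tr(a\cup b)=0$. By (ii), $a$ vanishes at every
rigid point. Hence $\rho^q$ is injective on $A_t$.

The source of $\rho^q$ has rank $\dim H^q(X_t,\cE)$ on $A_t$. Its target has
constant rank on $W$, equal to $\dim H^q(X_y,\cE)$ for $y\in U$. By (i) these
ranks are equal for every $q$. Since $\rho^q$ is horizontal, it is bijective on
$A_t$. So $\rho$ is an isomorphism on $W-\Sigma$, and hence on $W$ by Corollary
\ref{cor}(1). The $R^q_C(\cE)$ are thus coherent on $W$ and on the discs, as
required.

Conversely, assume the Berthelot property for $\cE$ and $\cE^\vee$. Then (i)
holds because isocrystals have locally constant rank. On a curve where $\Tr$
exists, the pairings in (ii) are the fibres of a horizontal pairing of vector
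bundles on $\cC_K$. So their rank is constant. A refinement has open image, so
by Lemma \ref{trace} the rank is constant on every curve over $Y$. Any two
closed points in a connected component of $Y$ are joined by a chain of images
of curves. The pairing is perfect at a closed point with smooth fibre by Lemma
\ref{PD}, hence it is perfect everywhere.
\end{proof}

\begin{exam}\label{ex1}
Suppose that $X\to Y$ is flat and that all reduced closed fibres are smooth of
dimension $n$. Then (ii) holds for every $\cE$ by Lemma \ref{PD}, and the
Berthelot property is equivalent to (i). For instance, it holds with
$\cE=\cO$ for a genus one fibration whose reduced fibres are smooth of genus
one, whether the multiple fibres are tame or wild. It fails with $\cE=\cO$ for
a ramified, generically \'etale, finite covering of curves. So (ii) does not
imply (i).
\end{exam}

\begin{exam}\label{ex2}
Let $k$ be algebraically closed. Let $\varphi:\Gamma'\to\Gamma$ be a finite
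surjection of integral projective curves which factors through $\PP^1$, and
assume $H^1(\Gamma')\neq0$. Pinch the fibre over $0$ of
$\Gamma'\times\mathbb A^1$ along $\varphi$ \cite[5.4]{Fe}. The result is an
integral surface $X$, proper and flat over $\mathbb A^1$. Its reduced fibre over
$0$ is $\Gamma$, and its other fibres are $\Gamma'$.

The pair $(f,\cO)$ does not have the Berthelot property. Otherwise the map
$\Gamma'\times\mathbb A^1\to X$ would give a morphism of isocrystals
$\cF^1\to H^1(\Gamma')\otimes\cO$ which is bijective at $1$ and equals
$\varphi^*=0$ at $0$. This is impossible.

First take for $\Gamma'$ an elliptic curve and for $\Gamma$ a rational curve
with two nodes. The general fibre is smooth and all fibres have Betti numbers
$1,2,1$. So (i) does not imply (ii).

Next take $\Gamma'=\Gamma$ to be a nodal cubic. Then $X$ has the same reduced
fibres as $\Gamma\times\mathbb A^1$, which has the Berthelot property by
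Corollary \ref{cor}(3). So for general proper flat morphisms no condition on
the reduced fibres, or on their cohomology rings, can replace the condition on
curves in Theorem \ref{B}.
\end{exam}

\end{document}
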